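# When Is Decode-and-Forward Optimal for the Gaussian Relay Channel with State Known at the Relay?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relay channel whose state is known noncausally at the relay alone. Zaidi, Kotagiri, Laneman and Vandendorpe gave a decode-and-forward (DF) lower bound and an upper bound for this model. For the physically degraded Gaussian channel with finite nonzero parameters, their bounds meet only when the source–relay link is the bottleneck. We improve both bounds. A hybrid coding scheme, in which forwarded relay noise replaces part of the dirty paper signal, shows that DF does not achieve the capacity of the degraded channel in general. A new converse shows that it does so in a large set of new cases. Let $N_2$ and $N_3$ be the noise variances at the relay and the destination, and let $Q$ be the state variance. Then DF is optimal for all transmit powers if $N_3/N_2\ge Q/N_3+3$, and it is suboptimal for some powers if $N_3/N_2<Q/N_3+1$. For fixed powers we prove a similar pair of conditions, whose thresholds also differ by 2. The loss of DF never exceeds $N_2/(2N_3)$ bits. The converse also strictly improves the earlier upper bound for independent noises.

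## I. Introduction

A source sends a message to a destination through a memoryless relay channel (RC) governed by an i.i.d. state sequence. The relay knows the entire state sequence in advance, and the other two terminals know only its distribution. Zaidi, Kotagiri, Laneman and Vandendorpe [1] call this model the *RC with informed relay*. This paper improves their lower and upper bounds and asks when their lower bound equals the capacity.

### A. Background

Gel'fand and Pinsker [2] found the capacity of a single-user channel whose state is known noncausally at the encoder. Costa [3] showed that dirty paper coding (DPC) then removes additive Gaussian interference at no loss of rate. Cover and El Gamal [4] proved that DF achieves the capacity of the physically degraded RC without state. This remains true for the degraded Gaussian RC with interference when both the source and the relay know the interference [5].

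The problem is harder when only one encoder is informed. For the multiple access channel (MAC), capacity is known when the informed encoder also knows the other encoder's message [6]. Yang, Liang, Shamai and Poor [7] found the sum capacity of the Gaussian MAC with independent messages. The RC with informed source is studied in [8], and a semideterministic class of state-dependent RCs is solved in [9].

For the RC with informed relay, the lower bound of [1] combines DF with Gel'fand–Pinsker binning, and the upper bound of [1] adapts the MAC bound of [6]. To our knowledge, these have remained the best bounds for the degraded Gaussian channel.

### B. Motivation

An informed relay can use its power in three ways. It can transmit coherently with the source, subtract part of the interference, or send a dirty paper signal. The scheme of [1] gives each purpose its own share of the power. The upper bound of [1] permits the same power to count both as coherent power and as dirty paper power, which is why the two bounds differ.

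Since the channel is degraded, it is natural to conjecture that this double use is impossible and that DF is always optimal. We show that the conjecture is false, and we locate the point at which it fails up to an additive constant.

### C. Main Contributions

For general memoryless channels, we give a lower bound that contains [1, Theorem 1] (Theorem 1). The relay decodes the message, but it also selects a Gel'fand–Pinsker codeword that depends on its most recent observations. We evaluate this bound for the degraded Gaussian channel (Theorem 2).

For Gaussian channels with correlated noises, we give a new upper bound (Theorem 3). For independent noises, and for degraded channels with $N_2<N_3$, it is strictly below the corresponding bound of [1] unless both equal the trivial broadcast bound.

Our main result is Theorem 4. It gives the capacity of the degraded Gaussian channel in new regimes, and it shows that DF is strictly suboptimal in a nearly complementary regime.

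The achievability proof builds on several earlier ideas:

- hybrid coding, due to Minero, Lim and Kim [10];
- its combination with Gel'fand–Pinsker coding and partial DF for relays with lookahead, due to Wang and Naghshvar [11];
- two-slot linear relaying, due to El Gamal, Mohseni and Zahedi [12].

The converse uses the Csiszár sum identity and a strong data processing inequality to measure the cost of forwarding relay noise. Auxiliary variables of a related kind were used by El Gamal, Gohari and Nair [13] to strengthen the cut-set bound for the RC without state.

### D. Outline and Notation

Section II defines the model. Section III treats general memoryless channels, and Section IV treats Gaussian channels. Section V concludes, and the proofs are in the Appendix.

Logarithms are natural, and rates are in nats unless bits are specified. We write $X_i^j=(X_i,\dots,X_j)$ and $X^j=X_1^j$. A bold letter denotes a pair, and superscripts $(1),(2)$ refer to two channel uses.

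## II. System Model and Definitions

The channel is $W_{Y_2,Y_3|X_1,X_2,S}$, and the states $S_i$ are i.i.d. with law $Q_S$. The message $M$ is uniform on $\lceil e^{nR}\rceil$ values and independent of $S^n$. A code of length $n$ consists of:

- a source encoder $X_1^n(M)$;
- relay encoders $X_{2,i}(Y_2^{i-1},S^n)$ for $i=1,\dots,n$;
- a decoder $\hat M(Y_3^n)$.

The inputs must satisfy $\sum_i\varphi_k(X_{k,i})\le n\Gamma_k$ for $k=1,2$, where $\varphi_k\ge0$ and $\Gamma_k>0$. We assume that each input alphabet contains a symbol of zero cost. The capacity $C$ is the supremum of the rates for which the error probability can be made to vanish as $n\to\infty$.

## III. The Memoryless RC with Informed Relay

The alphabets in this section may be finite or Euclidean. Consider two uses $W^{(1)},W^{(2)}$ of the channel, with $\mathbf S\sim Q_S\times Q_S$, and a joint law of the form

$$
\begin{aligned}
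P_{\mathbf S}\,P_U\,P_{\mathbf X_1|U}\;&\cdot P_{V_1|U,\mathbf S}\,P_{X_2^{(1)}|U,\mathbf S,V_1}\,W^{(1)}\\
&\cdot P_{V_2|U,\mathbf S,V_1,Y_2^{(1)}}\,P_{X_2^{(2)}|U,\mathbf S,V_1,V_2,Y_2^{(1)}}\,W^{(2)} .
\end{aligned}\tag{1}
$$

Write $\mathbf V=(V_1,V_2)$.

**Theorem 1.** *Suppose that the law (1) satisfies $\frac12\sum_{t}\mathbb E\varphi_k(X_k^{(t)})\le\Gamma_k$ for $k=1,2$. Suppose also that $I(V_2;\mathbf S,Y_2^{(1)}|U,V_1)$ and the mutual informations below are finite. Then*

$$
\begin{aligned}
2C\ge\min\Big\{&I(\mathbf X_1;\mathbf Y_2,\mathbf X_2,\mathbf V|U,\mathbf S),\\
&I(U,\mathbf X_1,\mathbf V;\mathbf Y_3)-I(V_1;\mathbf S|U)-I(V_2;\mathbf S,Y_2^{(1)}|U,\mathbf X_1,V_1)\Big\}.
\end{aligned}\tag{2}
$$

**Outline of proof.** We use block Markov coding with backward decoding [14]. Each block has two halves, and $U$ carries the message of the previous block. In the first half, the relay selects $V_1$ to match the state. In the second half, it selects $V_2$ to match both the state and what it has just received. Thus $V_2$ can be correlated with a source message that the relay has not yet decoded. The full proof is in Appendix A.

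**Remark 1.** Take two independent copies of a law allowed in [1, Theorem 1], with auxiliary variables $(U_1,U_2)$. Let $U$ be the pair of copies of $U_1$, and let $V_1,V_2$ be the copies of $U_2$. Then (2) reduces to the bound of that theorem. Remark 3 shows that the inclusion can be strict.

## IV. The Gaussian RC with Informed Relay

### A. Channel Model and the DF Rate

The outputs are

$$
Y_{2,i}=X_{1,i}+S_i+Z_{2,i},\qquad Y_{3,i}=X_{1,i}+X_{2,i}+S_i+Z_{3,i}.
$$

Here $S_i\sim\mathcal N(0,Q)$. The noise pairs $(Z_{2,i},Z_{3,i})$ are i.i.d., zero-mean Gaussian and independent of $(M,S^n)$, with variances $N_2,N_3$ and correlation coefficient $\varrho$. The power constraints are $P_1$ and $P_2$. All of $P_1,P_2,Q,N_2,N_3$ are positive and finite.

The general Gaussian RC of [1] has $\varrho=0$. The *degraded* channel has $N_2\le N_3$ and $Z_3=Z_2+Z_0$ with $Z_0$ independent of $Z_2$, so that $\varrho^2=N_2/N_3$.

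Let $0\le a\le\sqrt{P_1}$, and let $(b,c)$ lie in the disc $\mathcal D=\{b^2+c^2\le P_2\}$. In the DF scheme, $a$ and $b$ are the coherent amplitudes of the source and the relay, and $c$ is the amplitude used to cancel interference. Define

$$
\begin{gathered}
d^2=P_2-b^2-c^2,\qquad q=\sqrt Q-c,\qquad B=d^2+N_3,\qquad A=B+q^2,\\
\Lambda=\frac AB,\qquad T=P_1+b^2+2ab+A=P_1+P_2+Q+N_3+2ab-2c\sqrt Q .
\end{gathered}
$$

Thus $d^2$ is the dirty paper power, $q^2$ is the residual interference power, and $T$ is the received power. Put

$$
R_1(a)=\tfrac12\log\Big(1+\frac{P_1-a^2}{N_2}\Big),\qquad
R_2(a,b,c)=\tfrac12\log\frac{T}{N_3\Lambda},\qquad
F(a)=\max_{\mathcal D}R_2(a,\cdot,\cdot).
$$

The lower bound of [1, Theorem 3] is

$$
C\ge R_{\rm DF}:=\max_a\min\{R_1(a),F(a)\}.\tag{3}
$$

In the notation of [1], $a=\rho'_{12}\sqrt{P_1}$, $b^2=(1-\theta)P_2$ and $c=-\rho'_{2s}\sqrt{\theta P_2}$. Negative values of $b$ or $c$ never help.

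**Lemma 1.** *The function $R_2(a,\cdot,\cdot)$ is concave on $\mathcal D$, and $F$ is continuous and nondecreasing. If $a>0$, then $F(a)>F(0)$, and every maximizer of $R_2(a,\cdot,\cdot)$ has $b>0$ and $0\le c<\sqrt Q$. If such a maximizer has $d>0$, then*

$$
\frac{a}{bT}=\frac1B-\frac1A .\tag{4}
$$

The proof is in Appendix B.

If $F(0)\ge R_1(0)$, the source–relay link is the bottleneck, and the degraded channel has $C=R_{\rm DF}=R_1(0)$; see [1, Observation 1]. We call the remaining case, $F(0)<R_1(0)$, the **cooperative regime**. In this regime there is a unique $a_0\in(0,\sqrt{P_1})$ with

$$
R_1(a_0)=F(a_0)=R_{\rm DF}.
$$

An **optimal DF point** is a triple $(a_0,b_0,c_0)$ in which $(b_0,c_0)$ attains $F(a_0)$. A subscript $0$ on $d,q,A,B,T,\Lambda$ denotes the value at this point.

### B. Lower Bound on Capacity

**Theorem 2.** *Consider the degraded channel. Let $0<a<\sqrt{P_1}$, $b>0$ and $d>0$, and put $p=P_1-a^2$ and $v=p+N_2$. Let $\lambda,\gamma\ge0$ satisfy*

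$$
\begin{gathered}
a_2^2:=a^2-\lambda^2v>0,\qquad b_2^2:=b^2-\gamma^2p>0,\qquad
\delta:=d^2-\gamma^2N_2-\gamma^2N_2^2/d^2>0,\\
\lambda^2vN_2<p^2,\qquad \lambda v+\gamma p<(a+b)(a_2+b_2),
\end{gathered}\tag{5}
$$

*where $a_2,b_2>0$. Then $C\ge\min\{R_1(a),\,R_2(a,b,c)+\Delta\}$, with*

$$
\Delta=\tfrac14\log\Big(1+\frac{2(a_2b_2+\lambda\gamma v-ab)}{T}\Big)
-\tfrac14\log\Big(1+\Big(1-\frac{N_2}{N_3}\Big)\frac{\gamma^2N_2}{\delta+N_3}\Big).\tag{6}
$$

**Outline of proof.** The source correlates its fresh signals in the two halves of a block. The relay amplifies its first-half observation by $\gamma$ and sends it in the second half, where it adds coherently to the source signal. The forwarded noise has power $\gamma^2N_2$, and the relay lowers its dirty paper power by the same amount. The first term of (6) is the resulting coherence gain. The second is the cost of the part of $Z_2$ that cannot be inferred from $Z_3$. The choice $\lambda=\gamma=0$ gives the DF scheme. See Appendix C.

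### C. Upper Bound on Capacity

For $|\varrho|<1$, define

$$
\frac1{N_*}=\frac{N_2+N_3-2\varrho\sqrt{N_2N_3}}{(1-\varrho^2)N_2N_3},\qquad
R_1^*(a)=\tfrac12\log\Big(1+\frac{P_1-a^2}{N_*}\Big).
$$

For independent noises, $1/N_*=1/N_2+1/N_3$. For the degraded channel, $N_*=N_2$.

**Theorem 3.** *If $|\varrho|<1$, then $C\le R^{\rm up}$, where*

$$
R^{\rm up}=\max\min\Big\{R_1^*(a),\ (1-\varrho^2)R_2(a,b,c)+\varrho^2R_2\Big(\sqrt{P_1},\frac{ab}{\sqrt{P_1}},c\Big)\Big\}.\tag{7}
$$

*The maximum is over $0\le a\le\sqrt{P_1}$ and $(b,c)\in\mathcal D$ with $b\ge0$.*

The proof is in Appendix D. In our notation, the upper bounds of [1, Theorem 4 and Corollary 4] read

$$
R^{\rm old}=\max_{\substack{0\le\kappa\le1\\0\le c\le\sqrt{P_2}}}
\min\Big\{R_1^*(\kappa\sqrt{P_1}),\ R_2\big(\sqrt{P_1},\kappa\sqrt{P_2-c^2},c\big)\Big\}.\tag{8}
$$

The second term in (7) is therefore a convex combination of the DF term and a term of the form appearing in (8).

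**Corollary 1.** *Suppose that the noises are independent, or that the channel is degraded with $N_2<N_3$.*

1. *We have $R^{\rm up}\le R^{\rm old}$, with strict inequality unless both equal $R_1^*(0)$.*
2. *For the degraded channel, $0\le C-R_{\rm DF}\le N_2/(2N_3)$ bits.*
3. *For independent noises, $0\le C-R_{\rm DF}\le\frac12\log(1+N_2/N_3)$.*

The proof is in Appendix F.

**Remark 2.** By part 1, the bounds of [1] never meet in the cooperative regime of a degraded channel with $N_2<N_3$. For independent noises, the second term of (7) is exactly the DF term. As $Q\to0$, the bound (7) tends to the cut-set bound, so for independent noises and small $Q$ it does not supersede the bound of [13].

### D. Capacity of the Degraded Channel

**Theorem 4.** *Consider the degraded channel in the cooperative regime, and fix an optimal DF point.*

1. *If $\Lambda_0\le N_3/N_2-2$, then $C=R_{\rm DF}$.*
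2. *If $(N_3-N_2)\,a_0A_0\ge b_0T_0q_0^2$, then $C=R_{\rm DF}$.*
3. *If $d_0>0$ and $\Lambda_0>N_3/N_2$, then $C>R_{\rm DF}$.*

The proof is in Appendix E. Parts 1 and 3 locate the transition to within 2 whenever the optimal DF scheme uses DPC. Part 2 concerns the case in which it does not, since its hypothesis forces $d_0=0$.

The next corollary is stated directly in terms of the channel parameters. It is proved in Appendix F.

**Corollary 2.** *For the degraded channel, the following hold.*

1. *If $N_3/N_2\ge Q/N_3+3$, then $C=R_{\rm DF}$ for all $P_1,P_2$. If $N_3/N_2<Q/N_3+1$, then $C>R_{\rm DF}$ for some $P_1,P_2$.*
2. *The equality $C=R_{\rm DF}$ holds for every $Q$ if and only if $P_1/N_2\le P_2/N_3$. Otherwise it fails for all sufficiently large $Q$.*
3. *If $N_2<N_3$ and $P_1,Q$ are fixed, then $C=R_{\rm DF}$ for all sufficiently small $P_2$.*

**Remark 3.** The failure of DF is not caused by the use of Gaussian auxiliary variables. For the Gaussian channel, no choice of auxiliary variables in [1, Theorem 1] gives more than $R_{\rm DF}$; see Appendix F. Hence Theorem 1 is strictly stronger than that theorem.

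### E. Numerical Example and Discussion

For $0<N_2\le2$, consider the degraded channel with

$$
N_3=2,\qquad Q=\frac{256}{25},\qquad P_1=\frac{64+9N_2}{25},\qquad P_2=\frac{30-N_2}{25}.
$$

Take $b=\sqrt{4-N_2}/5$, $a=4b$ and $c=1/5$. Then

$$
d=1,\qquad q=3,\qquad B=3,\qquad A=12,\qquad T=16,\qquad P_1-a^2=N_2 .
$$

Both partial derivatives of $R_2$, given in (12) below, vanish at this point, and $R_1=R_2=\frac12\log2$. By concavity this is an optimal DF point, and $\Lambda_0=4$.

Thus $R_{\rm DF}$ equals $1/2$ bit throughout the family. By Theorem 4:

- the capacity is exactly $1/2$ bit for $N_2\le1/3$;
- the capacity is strictly larger than $1/2$ bit for $N_2>1/2$.

The gain certified by Theorem 2 can be small. For $N_2=2$, the unoptimized choice $\gamma=0.08$, $\lambda=0.32$ gives $\Delta\approx7.6\times10^{-4}$ nats.

## V. Conclusion

DF with dirty paper coding does not always achieve the capacity of the degraded Gaussian RC with informed relay. When the optimal DF scheme uses DPC, its optimality depends on how $\Lambda_0$ compares with $N_3/N_2$.

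The characterization is not complete. We do not know the capacity when DF fails. We also leave open whether DF is optimal in two cases:

- $d_0>0$ and $N_3/N_2-2<\Lambda_0\le N_3/N_2$;
- $d_0=0$ and neither part 1 nor part 2 of Theorem 4 applies.

In all these cases with $N_2<N_3$, Corollary 1 determines the capacity to within $N_2/(2N_3)$ bits.

## Appendix

We use three standard facts.

**Conditional entropy power inequality** [15, Ch. 2]. If $Z\sim\mathcal N(0,N)$ is independent of $(X,G)$, then

$$
e^{2h(X+Z|G)}\ge e^{2h(X|G)}+2\pi eN.
$$

**Information and estimation error.** If $Z\sim\mathcal N(0,\sigma^2)$ is independent of $X$ and $\mathbb EX^2<\infty$, then

$$
I(X;X+Z)\ge\frac{1}{2\sigma^2}\,\mathbb E\big(X-\mathbb E[X|X+Z]\big)^2.\tag{9}
$$

Indeed, the mutual information is half the integral of the minimum mean-square error over signal-to-noise ratios in $[0,\sigma^{-2}]$ [16], and that error is nonincreasing.

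**Csiszár sum identity** [15, Ch. 2]. For any $J^n,Y^n,G$,

$$
\sum_i I(Y_i;J^{i-1}|Y_{i+1}^n,G)=\sum_i I(J_i;Y_{i+1}^n|J^{i-1},G).\tag{10}
$$

Both sides equal $\sum_{i<k}I(J_i;Y_k|J^{i-1},Y_{k+1}^n,G)$. Summing over $i\le k$ instead gives

$$
\sum_i I(Y_i;J^{i}|Y_{i+1}^n,G)=\sum_i I(J_i;Y_{i}^n|J^{i-1},G).\tag{11}
$$

### A. Proof of Theorem 1

Put

$$
\begin{aligned}
I_1&=I(V_1;\mathbf S|U),& I_2&=I(V_2;\mathbf S,Y_2^{(1)}|U,V_1),\\
I_3&=I(U,\mathbf X_1,\mathbf V;\mathbf Y_3)+I(\mathbf X_1;\mathbf V|U),& I_4&=I(\mathbf X_1;O|U),
\end{aligned}
$$

where $O=(\mathbf S,\mathbf V,\mathbf X_2,\mathbf Y_2)$ collects what the relay knows.

Under (1), $\mathbf X_1$ is independent of $(\mathbf S,V_1)$ given $U$. It is also independent of $V_2$ given $(U,V_1,\mathbf S,Y_2^{(1)})$. Hence $I_4$ is the first term in (2), and

$$
I_2-I(\mathbf X_1;\mathbf V|U)=I(V_2;\mathbf S,Y_2^{(1)}|U,\mathbf X_1,V_1).
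$$

So $I_3-I_1-I_2$ is the second term in (2). Choose $R,\epsilon>0$ with $2R+\epsilon<I_4$ and $2R+5\epsilon<I_3-I_1-I_2$.

**Codebook generation.** We use $K+1$ blocks of length $2n$, followed by one idle block of zero cost. The messages $m_1,\dots,m_K$ each take $\lceil e^{2nR}\rceil$ values, and $m_0=m_{K+1}=1$.

For each block, generate a fresh codebook with words

$$
u(m'),\qquad \mathbf x_1(m',m),\qquad v_1(m',j_1),\qquad v_2(m',j_1,j_2),
$$

where $1\le j_t\le\lceil e^{n(I_t+2\epsilon)}\rceil$. They are drawn by superposition from the $n$-fold products of $P_U$, $P_{\mathbf X_1|U}$, $P_{V_1|U}$ and $P_{V_2|U,V_1}$, respectively. Each word $\mathbf x_1$ consists of $n$ pairs, whose first and second entries are sent in the first and second halves of the block.

**Encoding.** In block $k$ the source sends $\mathbf x_1(m_{k-1},m_k)$. The relay, which has decoded $m_{k-1}$, selects $j_1$ by rejection sampling. It accepts each candidate independently with probability

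$$
\min\Big\{1,\ e^{-n(I_1+\epsilon)}\frac{dP^n_{V_1|U,\mathbf S}}{dP^n_{V_1|U}}\Big\},
$$

and takes the first accepted candidate, or $j_1=1$ if there is none. It then draws its first-half input from the kernel in (1).

After the first half, it selects $j_2$ in the same way, using $I_2$ and the ratio $dP^n_{V_2|U,\mathbf S,V_1,Y_2^{(1)}}/dP^n_{V_2|U,V_1}$. It draws its second-half input from the kernel in (1).

**Decoding.** At the end of block $k$, the relay looks for a unique $m$ whose log-likelihood ratio of $P^n_{U,\mathbf X_1,O}$ against $(P_UP_{\mathbf X_1|U}P_{O|U})^n$ exceeds $n(I_4-\epsilon)$.

The destination decodes backwards. Knowing $m_k$, it looks in block $k$ for a unique $m'$ with the following property. For some $(j_1,j_2)$, the log-likelihood ratio of $P^n_{U,\mathbf X_1,\mathbf V,\mathbf Y_3}$ against $(P_UP_{\mathbf X_1|U}P_{\mathbf V|U}P_{\mathbf Y_3})^n$ exceeds $n(I_3-\epsilon)$. Under (1), the means of these two log-likelihood ratios are $nI_4$ and $nI_3$.

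**Analysis of the probability of error.** It suffices to analyze the system in which all earlier decisions are replaced by the true messages, because the two systems agree until the first error.

Given the sequences $u$ and $\mathbf s$, let $\pi$ be the total mass of the measure

$$
\min\{P^n_{V_1|U,\mathbf S},\ e^{n(I_1+\epsilon)}P^n_{V_1|U}\}.
$$

By the law of large numbers, $\pi\to1$ in probability. Each candidate is accepted with probability $\pi e^{-n(I_1+\epsilon)}$, so the search fails with probability at most $\exp(-\pi e^{n\epsilon})$. Given success, the selected word has the law obtained by normalizing the displayed measure. This law is within $1-\pi$ of $P^n_{V_1|U,\mathbf S}$ in total variation.

Given $u$ and the selected $v_1$, the candidates for $v_2$ are i.i.d. and independent of the state and the first-half outputs. The same argument therefore applies to $j_2$. Consequently, the joint law of the sequences actually used in a block is within $o(1)$ of the $n$-fold product of (1).

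It follows that the true messages pass both tests with probability tending to one. Under the reference law of either test, a threshold $\tau$ is exceeded with probability at most $e^{-\tau}$.

At the relay, the words with $m\ne m_k$ are independent of $O^n$ given $u$. At the destination, all words with $m'\ne m_{k-1}$ are independent of the received block. By the union bound, the probabilities of a false match are at most

$$
O\big(e^{n(2R-I_4+\epsilon)}\big)+o(1)
\quad\text{and}\quad
O\big(e^{n(2R+I_1+I_2-I_3+5\epsilon)}\big)+o(1).
$$

Both tend to zero.

The idle block leaves slack in the cost constraints, so they hold with probability tending to one. A terminal that would exceed its budget sends zero-cost symbols instead. Fixing a good realization of the codebooks and of the relay's randomization gives a deterministic code. Its rate is $RK/(K+2)$, and $K$ is arbitrary. ∎

### B. Proof of Lemma 1 and an Estimation Bound

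Differentiation gives

$$
\partial_bR_2=\frac aT-b\Big(\frac1B-\frac1A\Big),\qquad
\partial_cR_2=\sqrt Q\Big(\frac1A-\frac1T\Big)-\frac cB.\tag{12}
$$

For real $\sigma\neq0$, define

$$
\nu_\sigma(b,c)=(\sigma-q)^2+B=(\sigma-\sqrt Q)^2+2(\sigma-\sqrt Q)c+N_3+P_2-b^2 .
$$

This is concave in $(b,c)$. The Cauchy–Schwarz inequality, applied to $\sigma=(\sigma-q)+q$, gives $\sigma^2\le\nu_\sigma\Lambda$. Equality holds at $\sigma=A/q$ if $q\ne0$, and it is approached as $\sigma\to\infty$ if $q=0$. Therefore, whenever $B>0$,

$$
\log\Lambda=\sup_{\sigma\ne0}\log\frac{\sigma^2}{\nu_\sigma}
=\sup_{\sigma\ne0,\ \nu>0}\Big[\log\frac{\sigma^2}{\nu}+1-\frac{\nu_\sigma}{\nu}\Big].\tag{13}
$$

Thus $\log\Lambda$ is a supremum of convex functions of $(b,c)$. Since $T$ is positive and affine in $(b,c)$, the function $R_2$ is concave.

Replacing $b$ by $|b|$ cannot decrease $R_2$, and it increases $R_2$ strictly if $a>0>b$. Hence $F$ is nondecreasing, and its continuity follows from compactness.

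For $b\ge0$ we have $T>A\ge B$. By (12), $\partial_cR_2>0$ when $c\le0$, and $\partial_cR_2<0$ when $c\ge\sqrt Q$. Moving $c$ towards zero keeps the point in $\mathcal D$, so a maximizer has $0\le c<\sqrt Q$.

Now let $a>0$. The curve $t\mapsto(t,c\sqrt{1-t^2/P_2})$ lies in $\mathcal D$ for small $t$, and $R_2$ has derivative $a/T>0$ along it at $t=0$. So a maximizer has $b>0$, and

$$
F(a)>\max_cR_2(a,0,c)=\max_cR_2(0,0,c)=F(0).
$$

The last equality holds because $R_2(0,b,c)$ is nonincreasing in $b^2$. Finally, (4) is the equation $\partial_bR_2=0$ at an interior maximizer. ∎

We also record the following estimation bound. Write $\langle\xi\rangle=\frac1n\sum_i\mathbb E\xi_i$. Suppose that $S^n$ is independent of $G$, and that each $\hat s_i$ is a function of $(G,O)$. The maximum entropy property of the Gaussian law and Jensen's inequality give

$$
\big\langle(\sigma S/\sqrt Q-\hat s)^2\big\rangle\le\nu
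\quad\Longrightarrow\quad
I(S^n;O|G)\ge\frac n2\log\frac{\sigma^2}{\nu}.\tag{14}
$$

### C. Proof of Theorem 2

**Choice of distribution.** Put $a_1=a$, $b_1=b$ and $\mathbf e=(0,1)^{\mathsf T}$. Let $\mathbf U,\boldsymbol\Xi,\mathbf D$ be independent zero-mean Gaussian pairs, independent of the states and noises. Their covariance matrices are, respectively,

$$
\begin{pmatrix}1&-\omega\\-\omega&1\end{pmatrix},\qquad
\begin{pmatrix}p&\lambda v\\\lambda v&p+\lambda^2v\end{pmatrix},\qquad
\begin{pmatrix}d^2&-\gamma N_2\\-\gamma N_2&d^2-\gamma^2N_2\end{pmatrix},
$$

where

$$
\omega=\frac{\lambda v+\gamma p}{(a+b)(a_2+b_2)}.
$$

By (5), all three matrices are positive definite. Moreover, $\operatorname{Var}(D_2|D_1)=\delta$.

Let $G=Y_2^{(1)}-S^{(1)}-aU_1=\Xi_1+Z_2^{(1)}$, which has variance $v$. For $t=1,2$, set

$$
X_1^{(t)}=a_tU_t+\Xi_t,\qquad
X_2^{(t)}=b_tU_t-\frac{c}{\sqrt Q}S^{(t)}+D_t+\gamma G\,\mathbf 1\{t=2\}.
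$$

The input powers are $P_1$ and $P_2$ in both halves. Define

$$
\bar{\mathbf S}=\frac{q}{\sqrt Q}\mathbf S,\qquad
\mathbf N=\mathbf D+\mathbf Z_3+\gamma Z_2^{(1)}\mathbf e,\qquad
\tilde{\mathbf D}=\mathbf D+\gamma_1Z_2^{(1)}\mathbf e,\qquad
\gamma_1=\frac{\gamma\delta}{\delta+N_3}.
$$

Let $\mathsf H$ be the matrix with $\mathbb E[\tilde{\mathbf D}|\mathbf N]=\mathsf H\mathbf N$. Take $U=\mathbf U$ and

$$
\mathbf V=\mathbf D+\gamma_1G\,\mathbf e+\mathsf H\bar{\mathbf S}.
$$

This law has the form (1). The pair $(\mathbf S,V_1)$ determines $D_1$, the triple $(U,\mathbf S,Y_2^{(1)})$ determines $G$, and $D_2$ can be drawn from its conditional law given $D_1$. All the required mutual informations are finite, because $\delta>0$ and $N_2,N_3>0$.

**The first term of (2).** This term is at least

$$
I(\mathbf X_1;\mathbf Y_2|U,\mathbf S)=\tfrac12\log\frac{v(v+\lambda^2v)-\lambda^2v^2}{N_2^2}=2R_1(a).
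$$

**The second term of (2).** The two subtracted mutual informations sum to $h(\mathbf V|U,\mathbf X_1)-h(\mathbf D)$. So the second term equals

$$
h(\mathbf Y_3)-h(\mathbf Y_3,\mathbf V|U,\mathbf X_1)+h(\mathbf D).
$$

Given $(U,\mathbf X_1)$, and up to known shifts, we have $\mathbf Y_3=\bar{\mathbf S}+\mathbf N$ and $\mathbf V-\mathsf H\mathbf Y_3=\tilde{\mathbf D}-\mathsf H\mathbf N$. The latter is independent of $(\mathbf S,\mathbf N)$. The second term is therefore

$$
h(\mathbf Y_3)-h(\bar{\mathbf S}+\mathbf N)+h(\mathbf N)-\big[h(\tilde{\mathbf D},\mathbf N)-h(\mathbf D)\big].\tag{15}
$$

Since $\mathbb E[Z_2Z_3]=N_2$, the covariance matrices of $\mathbf N$ and $\bar{\mathbf S}+\mathbf N$ are $B\mathsf I$ and $A\mathsf I$. The choice of $\omega$ makes the two components of $\mathbf Y_3$ uncorrelated. Their variances are $T$ and $T+2(a_2b_2+\lambda\gamma v-ab)$.

To evaluate the bracket, write $Z_2^{(1)}=\varrho^2Z_3^{(1)}+Z_\perp$. Here $Z_\perp$ is independent of $\mathbf Z_3$ and has variance $(1-\varrho^2)N_2$. A linear change of variables with determinant one gives

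$$
\begin{aligned}
h(\tilde{\mathbf D},\mathbf N)
&=h(Z_3^{(1)})+h\big(D_1,\ D_2+\gamma_1Z_\perp,\ Z_3^{(2)}+(\gamma-\gamma_1)Z_\perp\big)\\
&=h(\mathbf D)+h(\mathbf Z_3)+\tfrac12\log\Big(1+(1-\varrho^2)N_2\Big[\frac{\gamma_1^2}{\delta}+\frac{(\gamma-\gamma_1)^2}{N_3}\Big]\Big).
\end{aligned}
$$

The expression in square brackets equals $\gamma^2/(\delta+N_3)$. Substituting into (15) gives $2R_2(a,b,c)+2\Delta$. ∎

### D. Proof of Theorem 3

Fix a code of length $n$, and put $R_n=I(M;Y_3^n)/n$. By Fano's inequality, it suffices to bound $R_n$. We abbreviate

$$
Y_i=Y_{3,i},\qquad Z_i=Z_{2,i},\qquad \tilde Y_i=X_{1,i}+Z_i.
$$

**Parameters of the code.** The relay input $X_{2,i}$ is a function of $(\tilde Y^{i-1},S^n)$, and $S^n$ is independent of $(M,Z^n)$. Define

$$
g_i=\mathbb E[X_{2,i}|\tilde Y^{i-1}]=\mathbb E[X_{2,i}|M,Z^n],\qquad
m_i=\mathbb E[X_{1,i}|\tilde Y^{i-1}],
$$

and

$$
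b=\langle g^2\rangle^{1/2},\qquad a=\frac{|\langle X_1X_2\rangle|}{b},\qquad c=-\frac{\langle X_2S\rangle}{\sqrt Q},
$$

with $a=0$ if $b=0$. Since $\langle X_1X_2\rangle=\langle X_1g\rangle=\langle mg\rangle$, we have $a^2\le\langle m^2\rangle\le P_1$.

Let $D_i=X_{2,i}-g_i+cS_i/\sqrt Q$. Then $\mathbb E[D_i|M,Z^n]=0$ and $\langle DS\rangle=0$. It follows that $(b,c)\in\mathcal D$ and $\langle D^2\rangle\le d^2$. Also,

$$
Y_i=X_{1,i}+g_i+\frac q{\sqrt Q}S_i+D_i+Z_{3,i}.
$$

Hence $\langle Y^2\rangle\le T$, and

$$
R_n\le\tfrac12\log(2\pi eT)-\tfrac1nh(Y^n|M).\tag{16}
$$

**The broadcast bound.** We have

$$
\begin{aligned}
nR_n&\le I(M;\tilde Y^n,Y^n|S^n)\\
&\le\sum_i\big[h(X_{1,i}-m_i+Z_{2,i},\,X_{1,i}-m_i+Z_{3,i})-h(Z_{2,i},Z_{3,i})\big]\\
&\le nR_1^*(a).
\end{aligned}\tag{17}
$$

The second step subtracts functions of $(\tilde Y^{i-1},S^n)$ and removes the conditioning. The last step uses the Gaussian entropy bound, Jensen's inequality and $\langle(X_1-m)^2\rangle\le P_1-a^2$.

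**The multiple access bound.** By (16), it remains to bound $h(Y^n|M)$ from below. Define

$$
\alpha=\tfrac1nI(S^n;Y^n|M),\qquad
\beta=\tfrac1n\sum_iI(Y_i;Z^{i-1}|Y_{i+1}^n,M,S^n).
$$

The quantity $\beta$ measures how much the output depends on past relay noise. For $\sigma\ne0$, define also

$$
J_i=g_i+\frac{\sigma}{\sqrt Q}S_i,\qquad \eta=\tfrac1nI(g^n;J^n|M)\ge0.
$$

**Lemma 2.** *If $|\varrho|<1$, then $\alpha,\beta,\eta$ are finite. With $\nu_\sigma=\nu_\sigma(b,c)$,*

$$
\tfrac1nh(Y^n|M)\ge\tfrac12\log(2\pi eN_3)+(1-\varrho^2)(\alpha+\beta)+\varrho^2\alpha,\tag{18}
$$

$$
\alpha+\beta\ge\tfrac12\log\frac{\sigma^2}{\nu_\sigma}+\eta,\tag{19}
$$

$$
\alpha\ge\tfrac12\log\frac{\sigma^2}{\nu_\sigma+2\sigma^2\eta}-\eta,\tag{20}
$$

$$
\alpha\ge\tfrac12\log\Lambda\Big(\frac{ab}{\sqrt{P_1}},c\Big).\tag{21}
$$

*Proof.* Write $Z_{3,i}=\varrho\sqrt{N_3/N_2}\,Z_i+Z_i'$, where $Z_i'$ has variance $(1-\varrho^2)N_3>0$. Put

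$$
G_i=(M,S^n,Z^{i-1},Y_{i+1}^n).
$$

The relay never observes $Z_i'$, so $Z'_i$ is independent of $(Z_i,G_i)$ and of the inputs. Thus $h(Y_i|G_i)\ge h(Z_i')>-\infty$. Together with the power constraints, this shows that $\alpha$ and $\beta$ are finite. The quantity $\eta$ is finite because $\langle g^2\rangle<\infty$.

*Proof of (18).* The conditional entropy power inequality and the convexity of the exponential give

$$
e^{-2I(Z_{3,i};G_i)}\ge\varrho^2e^{-2I(Z_i;G_i)}+1-\varrho^2\ge e^{-2\varrho^2I(Z_i;G_i)}.
$$

This is the strong data processing inequality $I(Z_{3,i};G_i)\le\varrho^2I(Z_i;G_i)$. Since $Z_i$ is independent of $(M,S^n,Z^{i-1})$, the identity (10) gives

$$
\sum_iI(Z_i;G_i)=\sum_iI(Z_i;Y_{i+1}^n|Z^{i-1},M,S^n)=n\beta.
$$

The difference $Y_i-Z_{3,i}$ is a function of $G_i$. Applying the chain rule in reverse time, we obtain

$$
\begin{aligned}
h(Y^n|M)&=n\alpha+\sum_ih(Y_i|Y_{i+1}^n,M,S^n)\\
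&=n\alpha+n\beta+\sum_ih(Z_{3,i}|G_i)\\
&\ge n\alpha+n\beta+\tfrac n2\log(2\pi eN_3)-\varrho^2n\beta .
\end{aligned}
$$

*Proof of (19).* Put

$$
E_i=J_i+X_{1,i}-Y_i=\frac{\sigma-q}{\sqrt Q}S_i-D_i-Z_{3,i}.
$$

Then $\langle E^2\rangle\le\nu_\sigma$ and $\mathbb E[E_i|M,Z^{i-1}]=0$. The sequence $J^i$ is a function of $(M,S^n,Z^{i-1})$. Hence, by (11),

$$
\begin{aligned}
n(\alpha+\beta)&=\sum_iI(Y_i;S^n,Z^{i-1}|Y_{i+1}^n,M)\\
&\ge\sum_iI(Y_i;J^i|Y_{i+1}^n,M)\\
&=\sum_iI(J_i;Y_i^n|J^{i-1},M)\\
&\ge h(J^n|M)-\sum_ih(E_i).
\end{aligned}
$$

Now $h(J^n|M)=n\eta+\frac n2\log(2\pi e\sigma^2)$, and $\sum_ih(E_i)\le\frac n2\log(2\pi e\nu_\sigma)$. This proves (19).

*Proof of (20).* Let $\tilde S^n$ be a copy of $S^n$ that is independent of everything else. Put

$$
\tilde J_i=g_i+\frac{\sigma}{\sqrt Q}\tilde S_i,\qquad \hat g_i=\mathbb E[g_i|M,\tilde J^i].
$$

The triples $(M,g^n,\tilde J^n)$ and $(M,g^n,J^n)$ have the same law. Applying (9) conditionally on $(M,\tilde J^{i-1})$ gives

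$$
n\eta=\sum_iI(g_i;\tilde J_i|M,\tilde J^{i-1})\ge\frac{n\langle(g-\hat g)^2\rangle}{2\sigma^2}.
$$

Estimate $\sigma S_i/\sqrt Q$ by $Y_i-X_{1,i}-\hat g_i$. The error is $E_i-(g_i-\hat g_i)$. Its two terms are orthogonal, because $g_i-\hat g_i$ is a function of $(M,Z^{i-1},\tilde S^n)$. By (14),

$$
I(S^n;Y^n,\tilde J^n|M)\ge\frac n2\log\frac{\sigma^2}{\nu_\sigma+2\sigma^2\eta}.
$$

Moreover, $\tilde J^n$ is independent of $(S^n,Y^n)$ given $(M,g^n)$. Hence $I(S^n;\tilde J^n|Y^n,M)\le n\eta$. Subtracting this from the last display gives (20).

*Proof of (21).* Use the estimate $Y_i-X_{1,i}-\bar g_i$, where $\bar g_i=\mathbb E[g_i|M]$. Since $ab=|\langle X_1\bar g\rangle|$, we have $\langle\bar g^2\rangle\ge a^2b^2/P_1$. The mean-square error is therefore at most

$$
\nu_\sigma(b,c)+b^2-\frac{a^2b^2}{P_1}=\nu_\sigma\Big(\frac{ab}{\sqrt{P_1}},c\Big).
$$

Apply (14), and then optimize over $\sigma$ using (13). ∎

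To finish the proof of Theorem 3, drop $\eta$ in (19) and optimize over $\sigma$. This gives $\alpha+\beta\ge\frac12\log\Lambda(b,c)$. Insert this bound and (21) into (18), and then use (16). The result is the second term of (7), because $T$ depends on $(a,b)$ only through $ab$. The first term is (17). ∎

### E. Proof of Theorem 4

In parts 1 and 2 the hypothesis implies $N_2<N_3$, so Appendix D applies with $R_1^*=R_1$. Suppose that some code has $R_n>R_{\rm DF}=R_1(a_0)$, and let $(a,b,c)$ be its parameters. By (17), $a<a_0$. Since $b\ge0$, it follows that

$$
T(a,b,c)\le T(a_0,b,c).\tag{22}
$$

We derive a contradiction in each case.

**Part 1.** Take $\sigma=A_0/q_0$ and $\nu_0=\nu_\sigma(b_0,c_0)$, so that $\sigma^2/\nu_0=\Lambda_0$. Define

$$
r(b,c)=\tfrac12\Big[\log\Lambda_0+1-\frac{\nu_\sigma(b,c)}{\nu_0}\Big].
$$

Using $\log x\le\log\nu_0+x/\nu_0-1$ in (19) and (20), we obtain

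$$
\alpha+\beta\ge r+\eta,\qquad \alpha\ge r-(1+\Lambda_0)\eta .
$$

Since $\varrho^2=N_2/N_3$, the hypothesis gives

$$
(1-\varrho^2)(\alpha+\beta)+\varrho^2\alpha\ \ge\ r+\big[1-\varrho^2(\Lambda_0+2)\big]\eta\ \ge\ r .
$$

By (16), (18) and (22),

$$
R_n\le\bar R(b,c):=\tfrac12\log\frac{T(a_0,b,c)}{N_3}-r(b,c).
$$

The function $\bar R$ is concave. By (13), it dominates $R_2(a_0,\cdot,\cdot)$ in a neighbourhood of $\mathcal D$, with equality at $(b_0,c_0)$. The two functions therefore have the same gradient at that point.

Because $(b_0,c_0)$ maximizes $R_2(a_0,\cdot,\cdot)$ over the convex set $\mathcal D$, this gradient has nonpositive inner product with every feasible direction. By concavity, $\bar R\le\bar R(b_0,c_0)=R_{\rm DF}$ on $\mathcal D$. This is a contradiction.

**Part 2.** Put

$$
N_0=N_3-N_2,\qquad Y_i^\circ=Y_i-Z_i,\qquad \Lambda^\circ=1+\frac{q^2}{d^2+N_0}.
$$

Given $(M,Z^n,S^n)$, the sequence $Y^{\circ n}$ is a shift of the noise $Z_0^n$. Apply (14) with the estimate $Y_i^\circ-X_{1,i}-g_i$, and apply (13) with $N_0$ in place of $N_3$. This gives

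$$
\sum_ih(Y_i^\circ|Y^{\circ\,i-1},Z^{i-1},M)\ge h(Y^{\circ n}|M,Z^n)\ge\tfrac n2\log(2\pi eN_0\Lambda^\circ).
$$

The noise $Z_i$ is independent of $(Y^{\circ\,i},Z^{i-1},M)$. The conditional entropy power inequality and the convexity of $x\mapsto\log(e^{x}+2\pi eN_2)$ now give

$$
h(Y^n|M)\ge\sum_ih(Y_i^\circ+Z_i|Y^{\circ\,i-1},Z^{i-1},M)\ge\tfrac n2\log\big(2\pi e(N_2+N_0\Lambda^\circ)\big).
$$

By (16) and (22),

$$
R_n\le R_3(b,c):=\tfrac12\log\frac{T(a_0,b,c)}{N_2+N_0\Lambda^\circ}.
$$

The function $\log\Lambda^\circ$ is convex by (13), and $x\mapsto\log(N_2+N_0e^x)$ is convex and increasing. So $R_3$ is concave. It agrees with $R_2(a_0,\cdot,\cdot)$ on the circle $d=0$.

If $d_0>0$, then (4) would give $a_0A_0/(b_0T_0q_0^2)=1/B_0<1/N_0$, contrary to the hypothesis. Hence $d_0=0$, and $(b_0,c_0)$ maximizes $R_3$ on the circle. It follows that $\nabla R_3=\mu\,(b_0,c_0)$ at this point for some real $\mu$. By the hypothesis,

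$$
\mu b_0=\partial_bR_3=\frac{a_0}{T_0}-\frac{b_0q_0^2}{N_0A_0}\ge0 .
$$

Since $b_0>0$, we have $\mu\ge0$. Concavity then gives $R_3\le R_3(b_0,c_0)=R_{\rm DF}$ on $\mathcal D$. This is a contradiction.

**Part 3.** Apply Theorem 2 at $(a_0,b_0,c_0)$ with $\lambda=\gamma a_0/b_0$. The conditions (5) hold for small $\gamma>0$. Since $v-p=N_2$,

$$
a_2b_2+\lambda\gamma v-a_0b_0
=\frac{a_0}{b_0}\gamma^2\Big(v-\frac{v+p}{2}\Big)+O(\gamma^4)
=\frac{a_0}{2b_0}\gamma^2N_2+O(\gamma^4).
$$

Also $\delta+N_3=B_0+O(\gamma^2)$. Using (4), we obtain

$$
\begin{aligned}
\Delta&=\frac{\gamma^2N_2}{4}\Big[\frac{a_0}{b_0T_0}-\frac{1-N_2/N_3}{B_0}\Big]+O(\gamma^4)\\
&=\frac{\gamma^2N_2}{4B_0}\Big[\frac{N_2}{N_3}-\frac1{\Lambda_0}\Big]+O(\gamma^4).
\end{aligned}
$$

This is positive for small $\gamma>0$ when $\Lambda_0>N_3/N_2$.

Fix such a $\gamma$ and the corresponding $\lambda$, and decrease $a$ slightly below $a_0$. Then $R_1(a)>R_{\rm DF}$. By continuity, (5) still holds and $R_2+\Delta>R_{\rm DF}$. Hence $C>R_{\rm DF}$. ∎

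### F. Proofs of the Corollaries and of Remark 3

**Proof of Corollary 1.** Let $(a,b,c)$ attain the maximum in (7). By the signs of $\partial_cR_2$ found in Appendix B, we may assume $0\le c<\sqrt Q$. Put $b'=ab/\sqrt{P_1}\le b$. Since $T$ is unchanged and $\Lambda$ increases with $b^2$,

$$
R_2(\sqrt{P_1},b',c)\ge R_2(a,b,c),\tag{23}
$$

and the inequality is strict if $b'<b$.

*Part 1.* Choose $\kappa=b'/\sqrt{P_2-c^2}$, or $\kappa=0$ if $b=0$. Then $\kappa\sqrt{P_1}\le a$. So both terms in (8) are at least the corresponding terms in (7), and $R^{\rm up}\le R^{\rm old}\le R_1^*(0)$.

Suppose that $R^{\rm up}<R_1^*(0)$. Then $F(0)<R_1^*(0)$. Taking $a$ small and positive in (7), and using Lemma 1 and (23), shows that $R^{\rm up}>F(0)>0$.

The second term of (7) is at most $F(0)$ when $ab=0$, and the first term vanishes when $a=\sqrt{P_1}$. The maximizer therefore has $0<b'<b$. Thus $\kappa>0$, and the second term in (8) strictly exceeds $R^{\rm up}$. A slight decrease of $\kappa$ makes both terms in (8) exceed $R^{\rm up}$.

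*Part 2.* We may assume $R^{\rm up}>R_{\rm DF}$. Then $R_1(a)>R_{\rm DF}$, so (3) gives $F(0)\le F(a)\le R_{\rm DF}$.

We have $2ab\le P_1+b^2\le T(0,0,c)$, so $T(a,b,c)\le2T(0,0,c)$. Also $\Lambda(b',c)\ge\Lambda(0,c)$. Hence

$$
R_2(\sqrt{P_1},b',c)\le F(0)+\tfrac12\log2.
$$

Substituting into (7) gives $R^{\rm up}\le R_{\rm DF}+\frac{\varrho^2}{2}\log2$.

*Part 3.* For $\varrho=0$ we have $R_1^*(a)\le R_1(a)+\frac12\log(1+N_2/N_3)$. Compare (7) with (3). ∎

**Proof of Corollary 2.** Outside the cooperative regime, $C=R_{\rm DF}$ already holds.

*Part 1.* Lemma 1 gives $\Lambda_0\le1+Q/N_3$. The first assertion therefore follows from part 1 of Theorem 4.

For the second assertion, we construct the powers. Choose $c>0$ small and then $d>0$ small; these determine $q,A,B$. Define $T$ and $p$ by

$$
\frac1T=\frac1A-\frac{c}{B\sqrt Q},\qquad p=N_2\Big(\frac{TB}{AN_3}-1\Big).
$$

Then $T>A$ and $p>0$. At $d=0$ we have $p=N_2(T-A)/A<T-A$, so $p<T-A$ for small $d$. We can therefore define $a,b>0$ by

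$$
(a+b)^2=T-A-p,\qquad \frac ab=T\Big(\frac1B-\frac1A\Big).
$$

Set $P_1=a^2+p$ and $P_2=b^2+c^2+d^2$. Then $T=P_1+b^2+2ab+A$, both derivatives in (12) vanish, and $R_1(a)=R_2(a,b,c)$. By Lemma 1, the channel is in the cooperative regime and $(a,b,c)$ is an optimal DF point.

For small $c$ and $d$, the value $\Lambda_0$ is close to $1+Q/N_3$ and so exceeds $N_3/N_2$. Part 3 of Theorem 4 applies.

*Part 2.* We always have $F(0)\ge\frac12\log(1+P_2/N_3)$. If $P_1/N_2\le P_2/N_3$, the channel is therefore never in the cooperative regime.

Suppose instead that $P_1/N_2>P_2/N_3$. As $Q\to\infty$, the difference $R_2-\frac12\log(B/N_3)$ tends to zero uniformly. So for large $Q$ the channel is in the cooperative regime, with $d_0^2\to P_2$ and $\Lambda_0\to\infty$. Apply part 3 of Theorem 4.

*Part 3.* As $P_2\to0$, the function $R_2$ tends uniformly to $\frac12\log(1+P_1/(Q+N_3))$, which is less than $R_1(0)$. Hence $a_0,A_0,T_0,q_0$ have positive limits, while $b_0\to0$. Apply part 2 of Theorem 4. ∎

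**Proof of Remark 3.** In [1, Theorem 1], $(U_1,X_1)$ is independent of $S$, and $X_1$ is independent of $(S,U_2,X_2)$ given $U_1$. Define

$$
a^2=\mathbb E\big[\mathbb E[X_1|U_1]^2\big],\qquad
b^2=\mathbb E\big[\mathbb E[X_2|U_1]^2\big],\qquad
c=-\frac{\mathbb E[X_2S]}{\sqrt Q},
$$

with $a,b\ge0$. Then $(b,c)\in\mathcal D$ and $\mathbb E[X_1X_2]\le ab$, so $\mathbb EY_3^2\le T$.

The first term of that theorem equals $I(X_1;X_1+Z_2|U_1)$, which is at most $R_1(a)$. The second term satisfies

$$
\begin{aligned}
I(X_1,U_1,U_2;Y_3)-I(U_2;S|U_1)
&\le I(X_1,U_1;Y_3)+I(U_2;Y_3|X_1,U_1,S)\\
&\le h(Y_3)-h(Z_3)-I(S;Y_3|X_1,U_1)\\
&\le R_2(a,b,c).
\end{aligned}
$$

The last step uses (14) with the estimate $Y_3-X_1-\mathbb E[X_2|U_1]$, followed by (13). The minimum of the two terms is therefore at most $R_{\rm DF}$. ∎
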